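\documentclass[letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\hb}{h_{\mathrm b}}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calL}{\mathcal L}
\newcommand{\calS}{\mathcal S}
\newcommand{\calW}{\mathcal W}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\sB}{\mathsf B}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\sK}{\mathsf K}
\newcommand{\sU}{\mathsf U}
\newcommand{\sW}{\mathsf W}

\begin{document}
\title{There is No Finite-Letter Formula for Covert Communication over Binary-Input Broadcast Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
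A transmitter with an on-off input sends private messages to several receivers and must not be detected by a warden. The throughputs over $n$ channel uses are of order $\sqrt n$, and their pre-constants form the covert capacity region. Formulas for this region are known under structural conditions on the channel. We show that no formula exists in general. For a fixed number of receivers and a fixed output alphabet, the covert capacity region of binary-input symmetric-output broadcast channels has no single-letter or finite-letter characterization. The same is true of the ordinary capacity region of these channels, with no warden. Both statements follow from a universality theorem: with one input bit, private messages and no side information, a broadcast channel can simulate the almost entropic cone of any number of random variables, to any accuracy. The simulation uses binary symmetric channels with widely separated crossover probabilities, and its converse rests on Mrs.\ Gerber's lemma.
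\end{abstract}

\section{Introduction}
In covert communication, the signal seen by a warden must be statistically close to what it sees when the transmitter is silent. This forces the codewords to be sparse. Only $\Theta(\sqrt n)$ bits can be sent over $n$ channel uses~\cite{Bash}, and for a single receiver the pre-constant is known~\cite{Bloch,WWZ}.

Tan and Lee~\cite{TanLee} initiated the study of covert broadcast channels (BCs) with two legitimate receivers. They found that sparsity can simplify the problem greatly: under a condition on the two marginal channels, time-division is optimal. They asked for the covert capacity region when their condition fails, and when there are more than two receivers. A general answer would be most plausible for a binary input, the basic model of the subject, because a codeword is then just a sparse set of pulse positions.

In this paper, we show that the general question has no answer of the usual kind, even for a binary input. No expression built from finitely many auxiliary random variables of bounded cardinality describes the region for all such channels, once the number of receivers exceeds an absolute constant. Our argument also applies without the warden. Thus the classical broadcast problem has no finite-letter solution even on the smallest input alphabet.

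\subsection{Related Work}
Steinberg and Wigger determined the covert capacity region of degraded BCs, showing that superposition coding can beat time-division~\cite{SW1}. They also derived a covert version of Marton's inner bound~\cite{SW2}.

Without covertness, Marton's region for two receivers and a binary input reduces to randomized time-division~\cite{AGN}. For general inputs it can be strictly smaller than the capacity region~\cite{HLL}. That result excludes one formula, but not others. Salek and Smith~\cite{SS} characterized the two-receiver capacity region using auxiliary variables of unbounded cardinality; see also Li~\cite{Li}. The question of what a single-letter characterization should mean, and whether one always exists, was raised by K\"orner~\cite{Korner}. Noncomputable capacities are now known for Gaussian relay and interference networks; see~\cite{Wydaeghe} and its references.

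Chan and Grant~\cite{ChanGrant} encoded entropy vectors in network coding problems, and network coding reduces to index coding~\cite{BBJK,EEL}. These models rely on a freely chosen topology or on receiver side information. Our model has neither.

The almost entropic cone is not polyhedral~\cite{Matus} and not semialgebraic~\cite{RS}. It is shown in~\cite{Universal} that one fixed cone suffices to define the integers. We need a statement of this last kind and include a short proof with an explicit size (Lemma~\ref{lem:polygon}), without claiming the phenomenon as new. That proof uses the copy construction of Zhang and Yeung~\cite{ZY98} along a path. Path extensions also appear in~\cite{Undec}, and the resulting coefficients resemble those in~\cite{Matus}.

\subsection{Main Contribution}
Our main contribution is a simulation of entropy constraints by binary-input BCs with private messages (Theorem~\ref{thm:univ}). Its number of receivers and its alphabets do not depend on the accuracy. This uniformity yields the nonexistence of a formula (Theorem~\ref{thm:main}). The simulation has to create, from private rate demands alone, three things absent from the model: receiver side information, a common link of limited capacity, and an obligation to decode other users' messages.

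\subsection{Intuition Behind the Main Result}
Think of the position of a pulse as a long string of digits. Superposition coding lets different messages choose different blocks of these digits. A binary symmetric channel (BSC) with crossover probability $\eps$ can locate a pulse among about $1/\eps$ candidates. If the BSC is mostly erased, it conveys almost nothing about blocks that are much shorter than $\log(1/\eps)$. With widely separated values of $\eps$, we therefore get one sub-channel for each block. These sub-channels are not parallel, because a block can be read only after the coarser blocks are known.

We exploit this dependence with three kinds of receivers. A \emph{filler} demands almost all the capacity of one block, leaving it free on only a small fraction of the pulses. An \emph{owner} demands exactly what is left. Whoever overhears the owner's sub-channel then obtains the owner's message and essentially nothing else. This is side information. A \emph{tester} demands almost all the capacity of a fine block, so it must first decode some of the owners' messages. It can do so only from what it overhears and from a small common link. The transmitter is thus forced to solve an index coding problem.

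\subsection{Paper Outline}
Section~\ref{sec:form} formulates the problem and Section~\ref{sec:main} states the results. Theorems~\ref{thm:univ} and~\ref{thm:main} are proved in Sections~\ref{sec:univ} and~\ref{sec:prfmain} respectively. Section~\ref{sec:concl} lists open problems.

\subsection{Notation}
Information is measured in bits, except that the warden's relative entropy is in nats. We write $[m]=\{1,\dots,m\}$, $P_S=(P_i)_{i\in S}$, $a*b=a(1-b)+b(1-a)$, and $\hb$ for the binary entropy function. The \emph{almost entropic cone} $\overline\Gamma_m^*$ is the closure of the set of vectors $(H(\xi_S))_{S\subseteq[m]}$ of finite random variables $\xi_1,\dots,\xi_m$. It is a convex cone~\cite{ZY97}, so it also contains every conditional entropy vector $(H(\xi_S|C))_{S\subseteq[m]}$.

\section{Problem Formulation}\label{sec:form}
A binary-input memoryless BC is given by its marginals $W=(W_1,\dots,W_K)$. Let $\calW(K,A)$ be the class of such channels in which each $W_j$ has $A$ outputs, is output-symmetric, and has the same output support under both inputs. The input $0$ means silence. We fix a warden with output laws $Q_0\ne Q_1$ on a finite alphabet, where $Q_1\ll Q_0$, and we fix $\delta>0$.

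A code of length $n$ has $K$ independent uniform messages, of sizes $M_1,\dots,M_K$, and an independent finite key shared by the transmitter and the receivers. The key length is unrestricted. The input $X^n$ is a function of the messages and the key. Receiver $j$ must decode message $j$.

\begin{definition}
The \emph{covert capacity region} $\calL(W)$ is the closure of the set of tuples $L\geq0$ for which there are codes with vanishing average error probability, $\liminf_n(\log M_j)/\sqrt{n\delta}\ge L_j$ for all $j$, and $D(\hat Q\|Q_0^{\times n})\le\delta$. Here $\hat Q$ is the law of the warden's observation. The ordinary \emph{capacity region} $\calC(W)$ is defined with no key, no warden and normalization by $n$.
\end{definition}

Put $\theta=\sqrt{2/\chi_2(Q_1\|Q_0)}$, where $\chi_2$ is the chi-squared distance. We use two standard facts~\cite{Bloch,WWZ,TanLee}. First, every sequence of covert codes satisfies
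\begin{equation}\label{eq:weight}
\mathbb E\sum_{t=1}^nX_t\le(1+o(1))\,\theta\sqrt{n\delta}.
\end{equation}
Second, an i.i.d.\ $\mathrm{Bern}(\alpha_n)$ input is covert for some $\alpha_n=(1-o(1))\theta\sqrt{\delta/n}$.

A set is \emph{definable} if it is described by a first-order formula over the real numbers using real constants, $+$, $\times$, $<$ and $\exp$.

\begin{definition}
A family of regions $\mathcal R(W)$ has a \emph{finite-letter formula} on $\calW(K,A)$ if the set $\{(W,r):W\in\calW(K,A),\ r\in\mathcal R(W)\}$ is definable.
\end{definition}

This definition is generous. It allows finitely many auxiliary random variables and auxiliary receivers on finitely many channel uses. Their number and cardinalities, and the number of uses, may be arbitrary functions of $K$ and $A$. It allows entropies, divergences, Markov and algebraic constraints, limits, closures, convex hulls, and any nesting of unions and intersections over the distributions involved. Time-division, superposition coding, every $k$-letter Marton region and the regions in~\cite{TanLee,SW1,SW2} are all of this form. We rely on the following consequence of Wilkie's theorem~\cite{Wilkie}: \emph{every definable subset of $\mathbb R$ is a finite union of points and intervals.}

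\section{Main Results}\label{sec:main}
\subsection{No Finite-Letter Formula}
\begin{theorem}\label{thm:main}
There is an integer $A$ such that, for every $K\ge339$, neither the covert capacity region $\calL(W)$ nor the capacity region $\calC(W)$ has a finite-letter formula on $\calW(K,A)$.
\end{theorem}

\begin{corollary}
For these $K$ and $A$, every finite-letter inner bound to $\calL$ or $\calC$ is strictly suboptimal for some channel in $\calW(K,A)$, and every finite-letter outer bound is loose for some channel in $\calW(K,A)$.
\end{corollary}

\subsection{Binary-Input BCs are Universal}
Let $\calS$ be a family of subsets of $[m]$ containing $\emptyset$ and $[m]$. Let $\Gamma_\calS$ be the projection of $\overline\Gamma_m^*$ onto the coordinates in $\calS$. It is a closed convex cone, because the coordinate $[m]$ bounds all the others. Each of its elements is a multiple of one of its elements in
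\[
\calD=\{v\in\mathbb R^\calS:0=v(\emptyset)\le v(S)\le v([m])\le\tfrac12\text{ for all }S\in\calS\}.
\]

\begin{theorem}\label{thm:univ}
Let $K=6|\calS|+2m+1$. There are constants $A$ and $\kappa_0$, depending only on $m$ and $\calS$, and a definable map
\[
(v,\tau,\bm\eps)\mapsto(W,L,R)\in\calW(K,A)\times\mathbb R_+^K\times\mathbb R_+^K
\]
with the following properties. Here $v\in\calD$, $\tau\ge2$, and $\bm\eps$ ranges over a definable set of admissible crossover probabilities.
\begin{enumerate}
\item[(a)] If $v\in\Gamma_\calS$, then for every $\tau$ there is an admissible $\bm\eps$ such that $L\in\calL(W)$ and $R\in\calC(W)$.
\item[(b)] If $L\in\calL(W)$ or $R\in\calC(W)$, then $v$ is within $\kappa_0/\tau$ of $\Gamma_\calS$ in the maximum norm.
\end{enumerate}
\end{theorem}

\subsection{Remarks on the Main Theorems}
\begin{enumerate}
\item The channels satisfy the usual regularity assumptions of covert communication. The silent symbol is not redundant and all output laws are absolutely continuous, so the square root law holds. Each receiver simply observes the input through several BSCs with erasures.
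\item Theorem~\ref{thm:univ} holds for every $m$. Membership in $\overline\Gamma_m^*$, and hence the validity of every non-Shannon inequality, is determined by the covert capacity regions of binary-input BCs.
\item Theorem~\ref{thm:main} concerns formulas that hold throughout $\calW(K,A)$. It is consistent with formulas for subclasses~\cite{TanLee,SW1} and with characterizations that use unbounded alphabets~\cite{SS,Li}. The number $339$ has not been optimized. We do not settle the case of two receivers.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:univ}}\label{sec:univ}
We first simulate a class of index coding problems by BCs (Proposition~\ref{prop:sim}). We then encode $\Gamma_\calS$ in that class (Lemma~\ref{lem:index}).

\subsection{Preliminaries}
For $0<\eps<1/2$ and $0<p\le1$, put
\[
D_\eps=(1-2\eps)\log\frac{1-\eps}{\eps},\qquad g_\eps(p)=\frac{\hb(\eps*p)-\hb(\eps)}{pD_\eps}.
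\]
A \emph{sub-channel} with crossover probability $\eps$ and \emph{strength} $\gamma\in[0,D_\eps]$ passes its input through a $\mathrm{BSC}(\eps)$ with probability $\gamma/D_\eps$, and otherwise outputs an erasure. Its mutual information under a $\mathrm{Bern}(p)$ input is $\gamma p\,g_\eps(p)$. We use the same letter for a sub-channel and its output sequence, and we write $X$ for $X^n$.

\begin{lemma}\label{lem:compare}
Let $J,J'$ be sub-channels with crossover probabilities $\eps\ge\eps'$ and strengths $\gamma>0$, $\gamma'\ge0$. Suppose that $J$, $J'$ and a random variable $G$ are conditionally independent given $X$. Then
\begin{align}
I(X;J'|G)&\le\gamma'\,\mathbb E\textstyle\sum_tX_t,\label{eq:cap}\\
I(X;J'|G,J)&\le(\gamma'/\gamma)\,I(X;J|G).\label{eq:compare}
\end{align}
\end{lemma}
\begin{IEEEproof}
The function $p\mapsto\hb(\eps*p)$ is concave with slope $D_\eps$ at $0$. Hence $g_\eps\le1$, which gives~\eqref{eq:cap}.

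Write $\eps=\eps'*\beta$. By Mrs.\ Gerber's lemma~\cite{WZ}, $\varphi(x)=\hb(\beta*\hb^{-1}(x))$ is convex. For $p\le1/2$ we have $\hb(\eps*p)=\varphi(\hb(\eps'*p))$, and differentiation at $p=0$ gives $\varphi'(\hb(\eps'))=D_\eps/D_{\eps'}$. Since $\varphi$ lies above its tangent, $g_{\eps'}(p)\le g_\eps(p)$. The case $p>1/2$ follows by symmetry. Therefore
\[
I(X;J'|G,J)\le\sum_tI(X_t;J'_t|G,J^{t-1})\le\frac{\gamma'}{\gamma}\sum_tI(X_t;J_t|G,J^{t-1})=\frac{\gamma'}{\gamma}I(X;J|G).
\]
\end{IEEEproof}

We also use the following fact without comment. Conditioning on further messages, or on the outputs of other independent sub-channels, cannot increase $I(X;J|G)$.

A \emph{nested index coding problem} has message rates $\mu_1,\dots,\mu_M\ge0$, a link rate $c>0$, and $T$ users. User $l$ knows the messages indexed by $I_l\subseteq[M]$ and wants the first $d_l$ messages, where $1\le d_1\le\dots\le d_T\le M$.

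The problem is \emph{solvable} if, for every $\kappa>0$, uniform messages of $\lfloor\mu_iN\rfloor$ bits can be encoded into $(c+\kappa)N$ bits so that all users decode with vanishing error probability as $N\to\infty$. An \emph{$\eta$-model} of the problem consists of a number $N>0$, independent finite random variables $P=(P_1,\dots,P_M)$, and a finite random variable $C$, such that for all $i$ and $l$,
\begin{equation}\label{eq:model}
|H(P_i)-\mu_iN|\le\eta N,\qquad I(P;C)\le(c+\eta)N,\qquad H(P_{[d_l]}|C,P_{I_l})\le\eta N.
\end{equation}
Below, constants in $O(\cdot)$ depend only on $M$, $T$ and an upper bound on the $\mu_i$ and $c$.

\subsection{Construction of the Channel}
List the $M$ messages and $T$ users in a single sequence. Keep each kind in its own order, and place message $i$ before user $l$ exactly when $i\le d_l$. Give the $j$-th entry the \emph{scale} $\tau^{3^j}$. Let $1/w_i$ be the scale of message $i$ and $\rho_l$ the scale of user $l$. Put
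\[
\zeta=\tau^{-3^{M+T+1}},\qquad u_i=\sum_{j=i}^Mw_j,\qquad w_0=1-u_1,\qquad\lambda_l=1+\sum_{k<l}\rho_k,
\]
with $u_{M+1}=0$. Each scale is the cube of the previous one, so $u_1<1/4$ and
\begin{align}
u_1&=O(1/\tau),&u_{i+1}+\zeta&=O(w_i/\tau),\label{eq:s1}\\
\rho_l(u_{d_l+1}+\zeta)&=O(1/\tau),&\lambda_l/(w_i\rho_l)&=O(1/\tau)\quad\text{for }i\le d_l.\label{eq:s2}
\end{align}

Let $\Lambda=M+T+1$. \emph{Level} $k\in\{0,\dots,\Lambda\}$ has crossover probability $\eps_k$, with $\eps_0=1/3$. The following sub-channels act independently on the input; here $i\in[M]$ and $l\in[T]$.
\[
\begin{array}{c|ccccc}
\text{sub-channel}&J_0&V_l&V_0&U_i&Z_i\\\hline
\text{level}&0&T+1-l&T+1&T+1+i&T+1+i\\
\text{strength}&\zeta&\rho_l&c/w_0&1&\mu_i/w_i
\end{array}
\]
We call $\bm\eps=(\eps_1,\dots,\eps_\Lambda)$ \emph{admissible} if $\eps_0>\eps_1>\dots>\eps_\Lambda>0$ and every strength at level $k$ is at most $D_{\eps_k}$. Write $Y_0=(J_0,U_1,\dots,U_M)$. There are $K=2M+T+1$ receivers:
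\[
\begin{array}{l|l|c|c}
\text{receiver}&\text{observes}&\text{message}&\text{nominal rate}\\\hline
\text{base}&J_0&E_0&\text{none}\\
\text{filler }i&J_0,U_i,\dots,U_M&E_i&1-u_i\\
\text{owner }i&Y_0,Z_i&P_i&\mu_i\\
\text{tester }l&Y_0,Z_{I_l},V_0,\dots,V_l&F_l&\rho_l(1-u_{d_l+1})
\end{array}
\]
Replacing unobserved sub-channels by erasures, we obtain $W\in\calW(K,3^{2M+T+2})$.

Let $r$ be $1-\zeta$ times the tuple of nominal rates, and let $s=\eps_\Lambda^2$. Let $C_0=3\zeta(1-\hb(1/3))>\zeta s$ be the ordinary capacity of $J_0$. With the base receiver listed first, the target tuples are
\[
L=(0,\ \theta r),\qquad R=(C_0-\zeta s,\ sr).
\]
All these objects are definable functions of $(\mu,c,\tau,\bm\eps)$.

\begin{proposition}\label{prop:sim}
(a) If the index coding problem is solvable, then for every $\tau\ge2$ there is an admissible $\bm\eps$ with $L\in\calL(W)$ and $R\in\calC(W)$. (b) If $L\in\calL(W)$ or $R\in\calC(W)$ for some admissible $\bm\eps$, then the problem has an $O(1/\tau)$-model.
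\end{proposition}

\subsection{Converse Proof of Proposition~\ref{prop:sim}}
Fix the channel and a sequence of codes achieving $L$ or $R$. Put $N=\theta\sqrt{n\delta}$ in the covert case and $N=sn$ in the ordinary case. In this subsection all information quantities are divided by $N$, and terms that vanish as $n\to\infty$ are omitted.

Let $G_0$ consist of the key and $E_0$. We claim that
\begin{equation}\label{eq:budget}
I(X;J_0|G_0)\le\zeta,\qquad I(X;J|G_0)\le\gamma+\zeta
\end{equation}
for every sub-channel $J$ of strength $\gamma$. In the covert case this follows from~\eqref{eq:weight} and~\eqref{eq:cap}. In the ordinary case, Fano's inequality for the base receiver gives $I(X;J_0|E_0)\le C_0/s-(C_0-\zeta s)/s=\zeta$. Then~\eqref{eq:compare} gives $I(X;J|E_0,J_0)\le\gamma$, and the claim follows by the chain rule.

By~\eqref{eq:budget} and Fano's inequality, every message has $O(N)$ bits for this fixed channel. Hence its normalized conditional entropy given the key and its receiver's observation vanishes.

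\subsubsection{The Fillers Leave Little Room}
Let $G_i=(G_0,E_i,\dots,E_M)$, $G_{M+1}=G_0$ and $x_i=I(X;U_i|G_i)$. Since filler $i$ decodes $E_i$,
\begin{align*}
(1-\zeta)(1-u_i)&\le I(E_i;J_0,U_i,\dots,U_M|G_{i+1})\\
&\le I(E_i;U_i|G_{i+1})+\zeta+\sum_{j>i}x_j\le1+2\zeta-x_i+\sum_{j>i}x_j.
\end{align*}
The last step uses $I(E_i;U_i|G_{i+1})=I(X;U_i|G_{i+1})-x_i$ and~\eqref{eq:budget}. Thus $x_i\le u_i+3\zeta+\sum_{j>i}x_j$. Downward induction and~\eqref{eq:s1} give
\begin{equation}\label{eq:x}
x_i\le w_i(1+O(1/\tau)).
\end{equation}
Put $\Omega=(G_1,Y_0)$. The messages $P=(P_i)$ and $F=(F_l)$ are independent of $G_1$, so
\begin{equation}\label{eq:omega}
I(P,F;\Omega)\le I(X;Y_0|G_1)\le\zeta+\sum_ix_i=O(1/\tau).
\end{equation}

\subsubsection{The Owners Take the Rest}
The sub-channels $U_i$ and $Z_i$ have the same level. By~\eqref{eq:compare} and~\eqref{eq:x},
\begin{equation}\label{eq:Z}
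I(X;Z_i|\Omega)\le I(X;Z_i|G_i,U_i)\le\mu_ix_i/w_i\le\mu_i+O(1/\tau).
\end{equation}
Owner $i$ decodes $P_i$, so~\eqref{eq:omega} gives $I(P_i;Z_i|\Omega)=H(P_i)-O(1/\tau)$. Also $H(P_i)\ge(1-\zeta)\mu_i$. Since $I(X;Z_i|\Omega)=I(P_i;Z_i|\Omega)+I(X;Z_i|\Omega,P_i)$, we conclude that
\begin{equation}\label{eq:pin}
|H(P_i)-\mu_i|=O(1/\tau),\qquad I(X;Z_i|\Omega,P_i)=O(1/\tau).
\end{equation}

\subsubsection{The Testers Must Decode}
Fix $l$ and put $Y=(Z_{I_l},V_0,\dots,V_{l-1})$. By~\eqref{eq:budget} and~\eqref{eq:Z}, $I(X;Y|\Omega)=O(\lambda_l)$. By~\eqref{eq:s2},
\begin{equation}\label{eq:F}
H(F_l)\ge\rho_l-O(1/\tau).
\end{equation}
Tester $l$ decodes $F_l$ from $(\Omega,Y,V_l)$. Together with~\eqref{eq:omega}, this gives $I(F_l;V_l|\Omega,Y)\ge\rho_l-O(\lambda_l)$. Subtracting from the bound $I(X;V_l|\Omega,Y)\le\rho_l+\zeta$, we get
\[
I(X;V_l|\Omega,Y,F_l)=O(\lambda_l).
\]
Let $i\le d_l$ with $i\notin I_l$. The sub-channel $V_l$ has a larger crossover probability than $Z_i$. Hence~\eqref{eq:compare} and~\eqref{eq:s2} give
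\[
I(X;Z_i|\Omega,Y,F_l,V_l)\le\frac{\mu_i}{w_i\rho_l}\,O(\lambda_l)=O(1/\tau).
\]
In words, the owner's observation adds almost nothing to the tester's. It follows that
\[
H(P_i|\Omega,Y,V_l)\le H(F_l|\Omega,Y,V_l)+I(X;Z_i|\Omega,Y,F_l,V_l)+H(P_i|\Omega,Z_i)=O(1/\tau).
\]
Put $V=(V_0,\dots,V_T)$ and $C=(\Omega,V)$. Using~\eqref{eq:pin} to replace $Z_{I_l}$ by $P_{I_l}$,
\begin{equation}\label{eq:decode}
H(P_i|C,P_{I_l})\le H(P_i|C,Z_{I_l})+\sum_{j\in I_l}I(X;Z_j|\Omega,P_j)=O(1/\tau).
\end{equation}
For $i\in I_l$ the left side of~\eqref{eq:decode} is zero.

\subsubsection{The Common Observation Has Rate at Most $c$}
The testers decode all of $F$ from $(C,Z_1,\dots,Z_M)$. By~\eqref{eq:pin}, $H(F|C,P)=O(1/\tau)$. With~\eqref{eq:omega} and~\eqref{eq:F}, this yields
\[
I(F;V|\Omega,P)\ge\sum_l\rho_l-O(1/\tau).
\]
On the other hand, \eqref{eq:budget} gives
\[
I(P;V|\Omega)+I(F;V|\Omega,P)\le I(X;V|\Omega)\le c+\sum_l\rho_l+O(1/\tau).
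\]
Subtracting and using~\eqref{eq:omega} once more, $I(P;C)\le c+O(1/\tau)$. This bound, \eqref{eq:pin} and~\eqref{eq:decode} show that $(N,P,C)$ is an $O(1/\tau)$-model for all large $n$.

\subsection{Achievability Proof of Proposition~\ref{prop:sim}}
\subsubsection{Choice of the Levels}
As $\eps\to0$, we have $D_\eps\to\infty$ and $g_\eps(p)\to0$ for each fixed $p$. Moreover, concavity gives $g_\eps(\eps^2)\ge\hb'(2\eps)/\hb'(\eps)\to1$. Put $s_1=1$ and $s_{k+1}=\eps_k^2$, so that $s=s_{\Lambda+1}$. Choosing $\eps_1,\dots,\eps_\Lambda$ in turn, each small enough, we obtain an admissible $\bm\eps$ with
\[
g_{\eps_k}(s_{k+1})-g_{\eps_k}(s_k)>1-\zeta/2,\qquad k\in[\Lambda].
\]

Let $X^{(k)}\sim\mathrm{Bern}(s_{k+1}/s_k)$, $k\in[\Lambda]$, be independent. Their product $\tilde X$ is $\mathrm{Bern}(s)$. The event $X^{(k)}=\dots=X^{(\Lambda)}=1$ has probability $s/s_k$. On this event $\tilde X$ is $\mathrm{Bern}(s_k)$, and off it $\tilde X=0$. So a level-$k$ sub-channel $J$ of strength $\gamma>0$ with input $\tilde X$ satisfies
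\begin{equation}\label{eq:layer}
I(X^{(k)};J|X^{(k+1)},\dots,X^{(\Lambda)})=\gamma s\,[g_{\eps_k}(s_{k+1})-g_{\eps_k}(s_k)]>(1-\zeta/2)\gamma s.
\end{equation}

\subsubsection{The Inner Code}
Take a block of length $n'$ and put $N=sn'$. Divide the block into segments $0,\dots,M$, where segment $i$ has a fraction $w_i$ of the length. For every segment and every level $k\geq1$, draw an independent random codebook with i.i.d.\ $\mathrm{Bern}(s_{k+1}/s_k)$ entries. In each segment, form the coordinatewise product of the selected codewords. An \emph{idle} level has a single codeword.

For any fixed choice of indices, the selected codewords are independent and i.i.d.\ over the ensemble. The product is therefore i.i.d.\ $\mathrm{Bern}(s)$. By~\eqref{eq:layer} and the point-to-point random coding bound, a receiver that knows the higher-level codewords in segment $i$ can decode $(1-\zeta/2)\gamma w_iN$ bits from a level-$k$ sub-channel of strength $\gamma$. It treats the lower levels as noise.

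Give each message $1-\zeta$ times its nominal rate times $N$ bits, up to rounding. Since the index coding problem is solvable, $P$ can be encoded into at most $(1-\zeta/2)cN$ bits, which we call the \emph{link word}. In segment $i$, assign the levels as follows and leave all others idle.
\begin{itemize}
\item For $j>i$, the level of $U_j$ carries a fresh part of $E_j$, of $(1-\zeta)w_iN$ bits.
\item If $i\ge1$, the level of $Z_i$ carries $P_i$. If $i=0$, the level of $V_0$ carries the link word.
\item For each $l$ with $d_l\ge i$, the level of $V_l$ carries a fresh part of $F_l$, of $(1-\zeta)\rho_lw_iN$ bits.
\end{itemize}
The parts add up correctly, because $\sum_{i=0}^{j-1}w_i=1-u_j$.

Decoding proceeds from the highest level downward. Filler $j$ reads $U_M,\dots,U_j$ in the segments $i<j$. Owner $i$ reads $U_M,\dots,U_{i+1}$ and then $Z_i$ in segment $i$.

Tester $l$ first recovers $P_{I_l}$ as the owners do. It then reads $U_M,\dots,U_1,V_0$ in segment $0$ and obtains the link word. The index decoder now gives it $P_1,\dots,P_{d_l}$. In each segment $i\le d_l$, it reads the fillers' parts. At that point it knows every level above that of $V_1$, so it can read $V_1,\dots,V_l$ in order. This gives it $F_l$. There are finitely many steps, so the total error probability vanishes.

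\subsubsection{Covert Transmission}
Mark each of the $n$ times independently with probability $\alpha_n/s$. Choose $n'=(1-o(1))n\alpha_n/s$ so that there are at least $n'$ marks with probability tending to one. Send the inner word at the first $n'$ marked times, truncating it if necessary. Send independent $\mathrm{Bern}(s)$ bits at the other marked times and zeros elsewhere. The key consists of the marks, these extra bits and the codebooks.

The channel input is exactly i.i.d.\ $\mathrm{Bern}(\alpha_n)$, so the code is covert. Since $N=(1-o(1))\theta\sqrt{n\delta}$, we get $L\in\calL(W)$.

\subsubsection{Ordinary Transmission}
Take $n'=n$. Encode $E_0$ by an independent uniform random codebook, and add its codeword modulo two to the inner word. Every receiver observes $J_0$. Treating the inner word as noise, it can decode $E_0$ at any rate below $C_0-\zeta s\,g_{\eps_0}(s)$, which is at least $C_0-\zeta s$. It then subtracts this codeword from all its unerased bits and decodes the inner code. Some fixed choice of codebooks is as good as the average, so $R\in\calC(W)$.

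\subsection{From Entropy Vectors to Index Coding}
For $v\in\calD$, write $v_*=v([m])$. Define a nested index coding problem with the following messages, in this order:
\begin{itemize}
\item $A^S$, of rate $|S|-v(S)$, for $S\in\calS$;
\item $B_i$, of rate $1$, for $i\in[m]$;
\item $\tilde B^S$, of rate $v_*-v(S)$, for $S\in\calS$.
\end{itemize}
Let $\mathbf A$ collect the messages of the first kind, and let $\mathbf B$ collect all the others. Let $b$ be the total rate of $\mathbf B$, and put $c=b-v_*>0$.

There are two users for each $S\in\calS$. The first knows $B_S$ and all of $\mathbf A$ except $A^S$, and wants $\mathbf A$. The second knows $\mathbf A$, $B_S$ and $\tilde B^S$, and wants everything. Thus $M=2|\calS|+m$ and $T=2|\calS|$.

\begin{lemma}\label{lem:index}
If $v\in\Gamma_\calS$, the problem is solvable. If the problem has an $\eta$-model, then $v$ is within $O(\eta)$ of $\Gamma_\calS$.
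\end{lemma}
\begin{IEEEproof}
Take an $\eta$-model, divide all information quantities by $N$, and put $C'=(C,\mathbf A)$. Let $\mathbf A^{-S}$ be $\mathbf A$ without $A^S$. By independence and the first user's constraint,
\begin{align*}
c+\eta&\ge I(A^S;C|\mathbf A^{-S},B_S)+I(\mathbf B;C|\mathbf A,B_S)\\
&\ge(|S|-v(S))+(b-|S|)-H(\mathbf B|C',B_S)-O(\eta).
\end{align*}
So $H(\mathbf B|C',B_S)\ge v_*-v(S)-O(\eta)$. The second user's constraint gives the reverse bound
\[
H(\mathbf B|C',B_S)\le H(\tilde B^S)+\eta\le v_*-v(S)+2\eta.
\]
Subtracting the estimate for $S$ from the estimate for $\emptyset$ gives $|H(B_S|C')-v(S)|=O(\eta)$. The normalized vector $(H(B_S|C'))_{S\in\calS}$ lies in $\Gamma_\calS$. This proves the second claim.

For the first claim, extend $v$ to a point of $\overline\Gamma_m^*$. Given $0<\kappa<1/4$, choose $\xi_1,\dots,\xi_m$ whose joint entropies are within $\kappa$ of $v$. For large $N$, a strongly typical set of length-$N$ sequences has at least $2^{(v_*-2\kappa)N}$ elements. Its projection onto the coordinates in $S$ has at most $2^{(v(S)+2\kappa)N}$ elements. Each fiber of this projection has at most $2^{(v_*-v(S)+3\kappa)N}$ elements.

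Since $v_*\le1/2$, we can label each of the $m$ coordinates injectively by $N$ bits. For each $S\in\calS$, append the rank of the element within its $S$-fiber, reduced modulo $2^{\lfloor(v_*-v(S))N\rfloor}$. This turns the typical set into a set $\calZ$ of possible values of $\mathbf B$. Fixing the components $(B_S,\tilde B^S)$ leaves at most $2^{3\kappa N+2}$ elements of $\calZ$.

For each value $a$ of $\mathbf A$ and each index $j$ of $\lceil(c+3\kappa)N\rceil$ bits, draw an independent uniform value $t(a,j)$ of $\mathbf B$. The encoder sends the first $j$ with $\mathbf B\oplus t(\mathbf A,j)\in\calZ$. The probability that none exists is at most $\exp(-2^{\kappa N})$. It also sends independent random hashes of $\mathbf A$ and of $\mathbf B$, each of $\lceil4\kappa N\rceil$ bits.

The first user for $S$ lists the values $a$, consistent with $\mathbf A^{-S}$, for which $B_S\oplus t(a,j)_S$ lies in the projection of $\calZ$ onto $B_S$. For a wrong $a$, the vector $t(a,j)$ is uniform and independent of the encoder's choice. The expected number of wrong candidates is therefore at most
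\[
2^{(|S|-v(S))N}\,2^{(v(S)+2\kappa)N}\,2^{-|S|N}=2^{2\kappa N}.
\]
The second user knows $t(\mathbf A,j)$, so it has at most $2^{3\kappa N+2}$ candidates for $\mathbf B$. In both cases the hash removes all wrong candidates with probability tending to one. The encoder uses at most $(c+11\kappa)N+3$ bits, and some fixed choice of the tables is as good as the average.
\end{IEEEproof}

Proposition~\ref{prop:sim} and Lemma~\ref{lem:index} prove Theorem~\ref{thm:univ}, with $K=2M+T+1=6|\calS|+2m+1$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:prfmain}
\subsection{A Polygon with Infinitely Many Corners}
\begin{lemma}\label{lem:polygon}
There is a family $\calS$ of at most $51$ subsets of $[16]$ such that $\Gamma_\calS$ is not definable.
\end{lemma}
\begin{IEEEproof}
Name the sixteen variables
\[
\Xi=(\sG,\sG',\sK,\sK',\sU,\sW,\sW^+,\sW'),\qquad\sB=(\sB_1,\dots,\sB_6),\qquad\sE,\ \sF,
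\]
and write $(\alpha_1,\dots,\alpha_5)=(\sG,\sG',\sK,\sK',\sU)$. Consider the points of $\overline\Gamma_{16}^*$ that satisfy
\begin{gather}
H(\sW|\sG)=H(\sW'|\sG')=H(\sW^+|\sU)=H(\sW|\sW',\sK)=0,\label{eq:c1}\\
I(\sK;\sG)=I(\sK';\sG')=I(\sW;\sU)=0,\label{eq:c2}\\
H(\sB_i|\alpha_i,\sF)=H(\alpha_i|\sB_i,\sE)=0\quad(i\le5),\qquad H(\sW^+|\sB_6,\sF)=H(\sB_6|\sW,\sE)=0,\label{eq:c3}\\
I(\sF;\Xi)=I(\sE;\sB)=0,\qquad H(\sW'|\sW^+,\sK')=1.\label{eq:c4}
\end{gather}
These lines involve at most $8$, $9$, $24$ and $8$ subsets respectively. Let $\calS$ consist of these subsets, $\emptyset$ and $[16]$. Let $\psi(y)$ be the infimum of $H(\sG)$ over these points, subject to $H(\sW)=y$. If $\Gamma_\calS$ is definable, then so is $\psi$. We shall show that
\begin{equation}\label{eq:psi}
\psi(y)=(k+1)y-k(k+1)/2\qquad\text{for }k\le y\le k+1,\quad k=1,2,\dots.
\end{equation}
The points $y>1$ at which $\psi$ is not differentiable are then exactly the integers $2,3,\dots$. By Wilkie's theorem this set is not definable, and the lemma follows.

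\emph{Lower bound.} Take finite random variables whose entropies are within $\eta$ of a feasible point. Fix $k$. The relations below hold up to errors that tend to zero with $\eta$, and we omit these errors.

Build a Markov chain as follows. Draw $\Xi_0$ with the law of $\Xi$. For $j=0,\dots,k$, draw $(\sF_j,\sB^{j})$ given $\Xi_j$ from the conditional law of $(\sF,\sB)$ given $\Xi$. Then draw $(\sE_j,\Xi_{j+1})$ given $\sB^{j}$ from the conditional law of $(\sE,\Xi)$ given $\sB$. Every $\Xi_j$ has the law of $\Xi$; we index its components by $j$.

Let $\mathcal E$ collect all the $\sE_j$ and $\sF_j$. By the chain rule, the Markov property and~\eqref{eq:c4},
\[
I(\Xi_0;\mathcal E)\le\sum_j\big[I(\Xi_j;\sF_j)+I(\sB^{j};\sE_j)\big]=0.
\]
From now on we condition on $\mathcal E$ and write $\bar H(\cdot)=H(\cdot|\mathcal E)$. The independences~\eqref{eq:c2} still hold for $\Xi_0$, and $\bar H(\sW_0)=y$. By~\eqref{eq:c3}, each of $\sG_j,\sG'_j,\sK_j,\sK'_j,\sU_j$ is determined by the corresponding variable with index $0$. Also $\sW^+_j$ is determined by $\sW_{j+1}$. Write $\sW_{<t}=(\sW_0,\dots,\sW_{t-1})$, and similarly for the other variables. For $t\le k$,
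\begin{align*}
\bar H(\sW_{<t})&=\bar H(\sW_{<t}|\sK_0)\le\bar H(\sW'_{<t}),\\
\bar H(\sW'_{<t})&=\bar H(\sW'_{<t}|\sK'_0)\le\bar H(\sW^+_{<t})+t,\\
\bar H(\sW^+_{<t})+y&=\bar H(\sW^+_{<t},\sW_0)\le\bar H(\sW_{<t+1}).
\end{align*}
The first line holds because $\sW_{<t}$ is determined by $\sG_0$, which is independent of $\sK_0$, and because $(\sW'_j,\sK_0)$ determines $\sW_j$. The second uses the independence of $\sG'_0$ and $\sK'_0$, and the last condition in~\eqref{eq:c4}. The third holds because $\sW^+_{<t}$ is determined by $\sU_0$, which is independent of $\sW_0$.

Thus $\bar H(\sW_{<t+1})\ge\bar H(\sW_{<t})+y-t$. Summing over $t=0,\dots,k$ gives
\[
H(\sG)\ge\bar H(\sW_{<k+1})\ge(k+1)y-k(k+1)/2.
\]

\emph{Upper bound.} Let $x=(x_{l,j})$ and $x'=(x'_{l,j})$ be independent arrays of uniform bits, indexed by $1\le j\le l\le k$. Define the shift $(\sigma x)_{l,j}=x_{l,j+1}$, with $x_{l,l+1}=0$. Over $\mathbb F_2$, put
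\begin{gather*}
\sG=x,\quad\sG'=x',\quad\sK=x+x',\quad\sK'=(x'_{l,j}+x_{l+1,j+1})_{1\le j\le l<k},\quad\sU=\sigma x,\\
\sW=(x_{l,1})_{l\le k},\qquad\sW^+=(x_{l,2})_{l\le k},\qquad\sW'=(x'_{l,1})_{l\le k}.
\end{gather*}
Conditions~\eqref{eq:c1} and~\eqref{eq:c2} are immediate. Given $(\sW^+,\sK')$, the only undetermined bit of $\sW'$ is $x'_{k,1}$, so $H(\sW'|\sW^+,\sK')=1$.

All these variables are linear functions of $\omega=(x,x')$. Write $\sigma\omega=(\sigma x,\sigma x')$. Each $\alpha_i(\sigma\omega)$ is a function of $\alpha_i(\omega)$, and $\sW^+=\sW(\sigma\omega)$. Let $\tilde\omega$ be an independent copy of $\omega$, and put
\[
\sB_i=\alpha_i(\tilde\omega)\quad(i\le5),\qquad\sB_6=\sW(\tilde\omega),\qquad\sE=\tilde\omega+\omega,\qquad\sF=\tilde\omega+\sigma\omega.
\]
Then~\eqref{eq:c3} and~\eqref{eq:c4} hold, with $H(\sW)=k$ and $H(\sG)=k(k+1)/2$. The examples for $k$ and $k+1$ attain~\eqref{eq:psi} at the two endpoints. Convexity of $\overline\Gamma_{16}^*$ gives the values in between.
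\end{IEEEproof}

\subsection{Completing the Proof}
Apply Theorem~\ref{thm:univ} to the family in Lemma~\ref{lem:polygon}. It uses at most $6\cdot51+2\cdot16+1=339$ receivers. For any larger number $K$, add receivers with constant outputs and zero rates.

Suppose that $\calL$ has a finite-letter formula on $\calW(K,A)$. Since $\Gamma_\calS$ is closed, Theorem~\ref{thm:univ} shows that, for $v\in\calD$,
\[
v\in\Gamma_\calS\quad\Longleftrightarrow\quad\forall\tau\ge2\ \ \exists\text{ admissible }\bm\eps:\ L(v,\tau,\bm\eps)\in\calL\big(W(v,\tau,\bm\eps)\big).
\]
The right side is a first-order formula. Hence $\Gamma_\calS\cap\calD$ is definable, and so is the cone $\Gamma_\calS$ that it generates. This contradicts Lemma~\ref{lem:polygon}. Replacing $(L,\calL)$ by $(R,\calC)$ proves the statement for the ordinary capacity region.

\section{Conclusion and Future Work}\label{sec:concl}
We have shown that binary-input BCs with private messages can simulate the almost entropic cone. Consequently, neither their covert nor their ordinary capacity region has a finite-letter formula. The simplification found in~\cite{TanLee} is a property of special channels, and sparsity alone does not bring it about. Three questions remain.
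\begin{enumerate}
\item How many receivers are needed? Our construction uses a separate tester for each entropy constraint, and it says nothing about two or three receivers.
\item Are these regions computable? We have not proved that they are not. Theorem~\ref{thm:univ} ties this question to the approximation of the almost entropic cone, a problem left open in~\cite{Universal}.
\item Is there a formula when the outputs are binary as well? Our receivers each observe many levels, which a binary output does not permit.
\end{enumerate}

\end{document}
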